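\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\IR{\mathbb{R}}
\def\IC{\mathbb{C}}
\def\IZ{\mathbb{Z}}
\def\IF{\mathbb{F}}
\def\ve{\varepsilon}
\def\osc{\operatorname{osc}}

\begin{document}
\title{Continued fractions with exponential mixing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multidimensional continued fraction is generated by an expanding map
with infinitely many surfaces of discontinuity. Its statistical
properties are understood mainly when it has a finite Markov structure.
We show that the expansion estimate designed by Chernov and Zhang for
billiards can replace that structure, and that it holds whenever the
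branches of the map lie in a discrete M\"obius group. Thus we prove that
the continued fraction on the Heisenberg group is ergodic, which answers
a question of Lukyanenko and Vandehey. In fact, every proper discrete
Iwasawa continued fraction whose domain has a thin boundary is exact and
obeys a Gauss--Kuzmin law with exponential error. We also prove
ergodicity for a large class of improper algorithms.
\end{abstract}

\section{Introduction}

A continued fraction algorithm inverts a point, brings it back to a
fixed domain $K$ by a lattice translation, and repeats. The translations
are the digits of the point, and their statistics are governed by the
resulting map $T\colon K\to K$. For ordinary continued fractions $T$ is
the Gauss map. It preserves a smooth measure, and by the theorems of
Kuzmin and L\'evy the images of Lebesgue measure approach that measure
exponentially fast.

Complex continued fractions go back to A.~Hurwitz. Their ergodic theory
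was developed by Nakada \cite{N} and Hensley \cite{H}, and was extended
to certain quaternionic, octonionic and three-dimensional algorithms in
\cite{LV3}. These works rely on the \emph{finite range property}: the
cylinder sets have only finitely many different images. This property is
fragile. An arbitrarily small shift of $K$ can destroy it \cite{LV3}.

In 2015 Lukyanenko and Vandehey \cite{LV1} introduced continued
fractions on the Heisenberg group and left open whether their map is
ergodic. Later \cite{LV2} they placed all these examples in one
framework, that of \emph{Iwasawa continued fractions}. Using geodesic
flows, they proved ergodicity for algorithms that are discrete, proper
and complete (see Section~\ref{secSR}). The Heisenberg algorithm is not
complete, and for it their method bounds the number of ergodic
components without showing that there is only one. The method gives no
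rate of mixing in any case. To our knowledge, ergodicity of the
Heisenberg algorithm has remained open. So have the general questions of
mixing, and of ergodicity for incomplete or improper algorithms.

The general theory of piecewise expanding maps \cite{Sa,BM,L,E} needs no
Markov structure, but it assumes that expansion prevails over cutting by
discontinuities. In dimension two and higher such an assumption cannot
simply be omitted \cite{T,B}. It is also hard to check here. The minimal
expansion of the Heisenberg map is only $\sqrt2$, so one is led to high
iterates, whose discontinuities are not known explicitly.

Chernov and Zhang \cite{CZ} met a similar difficulty in billiards. Their
idea is to reduce everything to one \emph{expansion estimate}: the
reciprocal expansion factors of the pieces into which a small set is cut
must have a small sum. They treat finitely many primary singularities by
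a complexity bound and infinitely many secondary ones by their strong
expansion. Places of weak expansion are removed by inducing.

In this paper we carry that scheme over to continued fractions. The new
ingredient is the complexity bound. We merge all cylinders on which an
iterate of $T$ is given by the same M\"obius map, and show that
discreteness leaves a bounded number of pieces of each size near each
point. This count is akin to Sullivan's shadow argument \cite{Su} and to
the weak separation condition of Lau and Ngai \cite{LN}. It yields the
expansion estimate whatever the shape of $K$. Ergodicity and mixing then
follow from the behavior of $T$ near rational points.

\section{Statement of results}\label{secSR}

We begin with the setting of \cite{LV2}. Let $\IF$ be the real numbers,
the complex numbers or the quaternions. Let
$X=\IF^k\times\operatorname{Im}\IF$, with the product and the gauge
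$$
(z,t)(z',t')=\bigl(z+z',\,t+t'+2\operatorname{Im}(\bar z\cdot z')\bigr),
\qquad |(z,t)|=(\|z\|^4+|t|^2)^{1/4}.
$$
The Cygan metric is $d(x,y)=|x^{-1}y|$. For $\IF=\IR$ this is Euclidean
space. Open balls $B(x,r)$ are connected, and their Lebesgue measure $m$
equals ${\rm const}\cdot r^Q$, where $Q$ is the homogeneous dimension.
The sphere $X\cup\{\infty\}$ is the boundary of a hyperbolic space over
$\IF$. The isometries of that space act on the sphere by \emph{M\"obius
maps}.

An \emph{Iwasawa continued fraction} is given by three objects:
\begin{itemize}
\item a M\"obius involution $\iota$ with $|\iota x|=1/|x|$ and
$d(\iota x,\iota y)=d(x,y)/(|x|\,|y|)$;
\item a group $\cZ$ of M\"obius maps that are isometries of $X$;
\item an open set $K\subset B(0,1)$ whose images $aK$, $a\in\cZ$, are
disjoint and whose closed images $a\overline K$ cover $X$.
\end{itemize}
We put $Tx=a^{-1}\iota x$ if $\iota x\in aK$, and call $a$ the first
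digit of $x$. Let $\Gamma$ be the group generated by $\cZ$ and $\iota$.
The algorithm is \emph{discrete} if $\Gamma$ is discrete, and
\emph{proper} if $\rho=\sup_K|x|<1$. It is \emph{complete} if $\cZ$ is
the whole stabilizer of $\infty$ in $\Gamma$. We never assume
completeness.

We call a set $E\subset X$ \emph{thin} if, for some $C>0$ and
$\kappa\in(0,1]$,
\begin{equation}\label{thin}
m\{y\in B(x,r)\colon d(y,E)\le\ve\}\le C(\ve/r)^{\kappa}r^Q
\qquad\forall x\in X,\ 0<\ve\le r.
\end{equation}
This is a form of porosity. Subsets and finite unions of thin sets are
thin, and so are algebraic hypersurfaces, see Section~\ref{secT2}. We
always assume that $\partial K$ is thin. Then $T$ is nonsingular, and
all its iterates are defined almost everywhere.

\begin{theorem}\label{T1}
For every proper discrete Iwasawa continued fraction with thin
$\partial K$, the map $T$ has a unique absolutely continuous invariant
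probability measure $\mu$. Its density is bounded away from zero and
infinity on $K$, and $(T,\mu)$ is exact, hence mixing and ergodic.
Moreover, for every $\beta\in(0,1]$ there are $C>0$ and $\vartheta<1$
such that
\begin{equation}\label{corr}
\Bigl|\int f\cdot(\varphi\circ T^n)\,d\mu-\int f\,d\mu\int\varphi\,d\mu\Bigr|
\le C\vartheta^n\|f\|_{C^\beta}\|\varphi\|_{L^1}
\end{equation}
for all $\beta$-H\"older $f$ and integrable $\varphi$, and
\begin{equation}\label{GK}
\bigl|m(T^{-n}A)/m(K)-\mu(A)\bigr|\le C\vartheta^n\mu(A)
\end{equation}
for all measurable $A\subset K$.
\end{theorem}

The \emph{Heisenberg continued fraction} \cite{LV1} has
$X=\IC\times\IR$, the group $\cZ$ of left translations by
$\IZ[i]\times\IZ$, and
$$
\iota(z,t)=\Bigl(\frac{-z}{|z|^2+it},\ \frac{-t}{|z|^4+t^2}\Bigr).
$$
Here $K$ is either the cube $(-\frac12,\frac12)^3$ or the Dirichlet
domain of $\cZ$ centered at $0$. A \emph{shifted Hurwitz continued
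fraction} has $X=\IC$, $\cZ=\IZ[i]$, $\iota z=1/z$, and $K$ any
translate of $(-\frac12,\frac12)^2$ whose closure lies in the open unit
disk.

\begin{theorem}\label{T2}
The Heisenberg continued fraction, with either domain, is ergodic and
satisfies all the conclusions of Theorem~\ref{T1}. The same is true for
every shifted Hurwitz continued fraction.
\end{theorem}

Finally, we allow $\overline K$ to touch the unit sphere, where $T$ does
not expand. For a word $w=a_1\dots a_n$ put
$\gamma_w=a_n^{-1}\iota\cdots a_1^{-1}\iota$. Let $C_w$ be the open set
of points whose digits begin with $w$, so that $T^n=\gamma_w$ on $C_w$.
An \emph{infinite expansion} of $p\in\overline K$ is a sequence
$a_1,a_2,\dots$ such that $p\in\overline{C_{a_1\dots a_n}}$ for all $n$.
Points of the orbit $\Gamma\infty$ are called \emph{rational}. The
algorithm is \emph{terminating} if no rational point has an infinite
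expansion.

\begin{theorem}\label{T3}
Consider an Iwasawa continued fraction, proper or not, with thin
$\partial K$. Suppose $\Gamma$ is contained in a lattice, i.e., in a
discrete group of finite covolume. Then $m$ has finitely many ergodic
components under $T$. If the algorithm is terminating, then $T$ is
conservative and ergodic, and it preserves a $\sigma$-finite measure
equivalent to $m$.
\end{theorem}

\section{M\"obius maps}

Here we collect the geometric facts that we need. Throughout, $C$ and
$c$ denote positive constants that may change from line to line.

A M\"obius map $g$ fixing $\infty$ is a similarity, and $|g'|$ denotes
its ratio. Any other $g$ is the composition of $\iota$ with
similarities on both sides. It has a pole $\pi=g^{-1}\infty$ and a
constant $c_g=c_{g^{-1}}$ such that
\begin{equation}\label{M1}
|g'(y)|=c_g/d(y,\pi)^2,\qquad d(gy,g\infty)=c_g/d(y,\pi).
\end{equation}
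In both cases $|g'|$ obeys the chain rule, the Jacobian of $g$ is
$|g'|^Q$, and
\begin{equation}\label{M2}
d(gy,gz)^2=|g'(y)|\,|g'(z)|\,d(y,z)^2.
\end{equation}
A discrete group acts properly on triples of distinct points of the
sphere, see e.g.\ \cite{Bo}. That is, for every compact set $\cC$ of
such triples,
\begin{equation}\label{triples}
\#\{g\in\Gamma\colon g\cC\cap\cC\ne\emptyset\}<\infty.
\end{equation}

We measure nonlinearity by $u_g(y)=1/d(y,\pi)$, with $u_g=0$ for
similarities. Write $u=u_g(y)$ and $s=d(y,z)$. The ratio
$d(z,\pi)/d(y,\pi)$ lies between $1-us$ and $1+us$. Hence (\ref{M1}) and
(\ref{M2}) give
\begin{equation}\label{M3}
(1+us)^{-2}\le |g'(z)|/|g'(y)|\le(1-us)^{-2},
\end{equation}
\begin{equation}\label{M4}
B\Bigl(gy,\frac{|g'(y)|\,r}{1+ur}\Bigr)\subset gB(y,r)\subset
B\Bigl(gy,\frac{|g'(y)|\,r}{1-ur}\Bigr).
\end{equation}
The left-hand relations always hold. The right-hand ones require $us<1$
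and $ur<1$, respectively. In particular, if $u_g\le U$ on a set of
diameter $\Delta$, then $|g'|$ varies on that set by a factor of at most
$(1+U\Delta)^2$.

\begin{lemma}\label{Lsub}
$u_{fg}(y)\le u_g(y)+|g'(y)|\,u_f(gy)$.
\end{lemma}

\begin{proof}
This is clear if one of $f$, $g$, $fg$ is a similarity. Otherwise let
$\pi$ and $\pi'$ be the poles of $g$ and $fg$. The pole of $f$ is
$g\pi'$, so by (\ref{M1}) and (\ref{M2})
$$
|g'(y)|\,u_f(gy)=\frac{d(\pi,\pi')}{d(y,\pi)\,d(y,\pi')}
\ge\frac1{d(y,\pi')}-\frac1{d(y,\pi)}.\qedhere
$$
\end{proof}

\begin{lemma}\label{Lthin}
Let $E$ be thin, $U\ge1$ and $0<\ve\le1/(8U)$. For a M\"obius map $g$,
let $W$ be the set of $y$ such that $B(y,\ve)$ meets both $g^{-1}E$ and
$\{z\in K\colon u_g(z)\le U\}$. Then $m(W)\le C\ve^\kappa$, where $C$
does not depend on $g$ or $\ve$.
\end{lemma}

\begin{proof}
The union of the balls $B(y,\ve)$, $y\in W$, has diameter at most $3$,
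and $u_g\le2U$ on it. So $|g'|$ is comparable there to a single number
$\lambda$. By (\ref{M2}), the set $gW$ has diameter at most $C\lambda$
and lies within $C\lambda\ve$ of $E$. Now (\ref{thin}) gives
$\lambda^Qm(W)\le Cm(gW)\le C\ve^\kappa\lambda^Q$.
\end{proof}

\section{Conditions for exponential mixing}\label{secC}

We now consider a more general map $F\colon K\to K$, which will be
either $T$ or an induced map. Assume that $K$ is partitioned, modulo a
null set, into countably many measurable sets $P_i$, and that
$F=g_i^{-1}$ on $P_i$ for some M\"obius maps $g_i$. Put
$$
D_i=F(P_i),\qquad \lambda_i=\sup_{D_i}|g_i'|.
$$
For a set $D$, let $\partial_\ve D$ be the set of $y$ such that
$B(y,\ve)$ meets both $D$ and its complement in positive measure.

\medskip\noindent{\bf 4.1 Expansion.} There is $\theta<1$ such that
$\lambda_i\le\theta$ for all $i$.

\medskip\noindent{\bf 4.2 Distortion.} There is $U_0\ge1$ such that
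$u_{g_i}\le U_0$ on $D_i$ for all $i$.

\medskip\noindent{\bf 4.3 Size of the singularities.} We have
$\sum_i\lambda_i^Q<\infty$, and for some $\alpha\in(0,1]$
$$
\sum_i\lambda_i^Q\,m(\partial_\ve D_i)\le C\ve^\alpha
\qquad\forall\ve\in(0,1].
$$

\noindent{\bf 4.4 Discreteness.} All the $g_i$ belong to a discrete
group $\Gamma$.

\medskip\emph{Remark}. The constant in 4.3 may be arbitrarily large, and
$\theta$ may be arbitrarily close to one. Nothing is assumed about the
iterates of $F$. Since $m(\partial_\ve D_i)$ is bounded, it is enough to
check the inequality in 4.3 for small $\ve$.

\medskip
Let $\cL f=\sum_i1_{D_i}\,|g_i'|^Q\,f\circ g_i$ be the transfer operator
of $F$ with respect to $m$, and let $|\cdot|_p$ denote the norm in
$L^p(m)$. We use the oscillation spaces of Keller \cite{K} and Saussol
\cite{Sa}. With $\osc$ denoting essential oscillation, put
$$
O(f,\ve)=\int_X\osc\bigl(f,B(x,\ve)\bigr)\,dm(x),\qquad
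[f]=\sup_{0<\ve\le\ve_0}\ve^{-\alpha}O(f,\ve).
$$
Here $\ve_0\le1/(2U_0)$ is fixed so that
$\theta_1=\theta/(1-U_0\ve_0)<1$. Let $V$ be the space of real functions
that vanish outside $K$ and have $\|f\|=[f]+|f|_\infty<\infty$.

\begin{theorem}\label{Tgen}
Let $F$ satisfy 4.1--4.4. Then:

{\rm(a)} There is $\sigma<1$ such that
$\|\cL^nf\|\le C\sigma^n\|f\|+C|f|_1$ for all $f\in V$ and $n\ge0$.

{\rm(b)} If $m(A)>0$ and $FA\subset A$, then $A$ carries an invariant
probability density $h\in V$, contains a ball modulo a null set, and has
$m(A)\ge c$. The constant $c$ does not depend on $A$.

{\rm(c)} Suppose that for every ball $B\subset K$ and all large $n$, the
function $\cL^n1_B$ has positive essential infimum on $K$. Then $h$ is
bounded away from zero on $K$, and there is $\vartheta<1$ such that
$\|\cL^nf-h\int f\,dm\|\le C\vartheta^n\|f\|$ for all $f\in V$.
\end{theorem}

We prove this theorem in the next section.

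\section{The expansion estimate}

Fix $n\ge1$. The inverse branch of $F^n$ along the orbit of a point $x$
is a product $g=g_{i_1}\cdots g_{i_n}\in\Gamma$. Different words may
have the same product, and we do not distinguish between them. Let
$\cG_n\subset\Gamma$ be the set of products that occur. For $g\in\cG_n$
let $P_g$ be the set of all points with product $g$, and put
$D_g=g^{-1}P_g$ and $\lambda_g=\sup_{D_g}|g'|$. The sets $P_g$ partition
$K$, and $F^n=g^{-1}$ on $P_g$. Hence
\begin{equation}\label{Ln}
\cL^nf=\sum_{g\in\cG_n}1_{D_g}\,|g'|^Q\,f\circ g.
\end{equation}
By the chain rule,
\begin{equation}\label{sum}
\lambda_g\le\theta^n,\qquad
\sum_{g\in\cG_n}\lambda_g^Q\le\Bigl(\sum_i\lambda_i^Q\Bigr)^n<\infty.
\end{equation}
Lemma~\ref{Lsub} gives $u_g\le U=U_0/(1-\theta)$ on $D_g$. Choose
$x_g\in P_g$ and put $B_g=B(x_g,3\lambda_g)$. Since
${\rm diam}\,K\le2$, we have $P_g\subset B_g$ by (\ref{M2}). We sort the
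branches by size:
$$
\cG_{n,k}=\{g\in\cG_n\colon 2^{-k-1}<\lambda_g\le2^{-k}\},\qquad k\ge0.
$$

\begin{lemma}[Complexity bound]\label{Lcomp}
There is $M$, independent of $n$ and $k$, such that no point lies in
more than $M$ of the balls $B_g$, $g\in\cG_{n,k}$.
\end{lemma}

\begin{proof}
Put $y_g=g^{-1}x_g$ and $r_0=1/(2U)$. By (\ref{M3}) and (\ref{M4}),
there is $c_1>0$, depending only on $U$, such that for $g\in\cG_{n,k}$
\begin{equation}\label{inner}
gB(y_g,r_0)\supset B(x_g,2c_12^{-k}),\qquad
|g'|\le4\cdot2^{-k}\ \text{ on }B(y_g,r_0).
\end{equation}
If $x\in B_g$, then $x_g\in B(x,3\cdot2^{-k})$. This ball is covered by
a bounded number of balls of radius $c_12^{-k}$. So it suffices to count
the $g$ for which $x_g$ lies in one such ball $B^*$.

Choose a triple $t$ of points of $B^*$ at mutual distances at least
$c_12^{-k-1}$. By (\ref{inner}), the triple $g^{-1}t$ lies in
$B(y_g,r_0)\subset B(0,2)$. By (\ref{M2}), its mutual distances are at
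least $c_1/8$. Thus $g^{-1}t$ belongs to a compact set $\cC$ of triples
that depends only on $U$. If $g_0$ is one of the maps being counted,
then every other one satisfies $g^{-1}g_0\cC\cap\cC\ne\emptyset$. The
lemma follows from (\ref{triples}).
\end{proof}

The class $\cG_{n,k}$ is empty unless $2^{-k}<2\theta^n$. Summing over
$k$ we get
$$
\sup_x\sum_{g\in\cG_n\colon x\in B_g}\lambda_g^\alpha\le C\theta^{\alpha n},
$$
which is less than one for large $n$. This is the analogue of the
$n$-step expansion estimate of \cite{CZ}. We use it in the following
integrated form.

\begin{lemma}\label{Lsup}
For $f\in V$ we have
$|\cL^nf|_\infty\le C\theta^{\alpha n}\|f\|+C_n|f|_1$, where $C$ does
not depend on $n$.
\end{lemma}

\begin{proof}
By (\ref{Ln}),
$|\cL^nf|_\infty\le\sum_g\lambda_g^Q\operatorname{ess\,sup}_{B_g}|f|$.
By (\ref{sum}), we can choose $k_n$ so that the sum of $\lambda_g^Q$
over all classes with $k>k_n$ is at most $\theta^{\alpha n}$. We call
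these branches \emph{secondary}. They contribute at most
$\theta^{\alpha n}|f|_\infty$.

The other branches are \emph{primary}. For $g\in\cG_{n,k}$ and almost
every $x\in B_g$,
$$
\operatorname{ess\,sup}_{B_g}|f|\le|f(x)|+\osc\bigl(f,B(x,6\cdot2^{-k})\bigr).
$$
We integrate this over $B_g$, whose measure is
${\rm const}\cdot\lambda_g^Q$, and apply Lemma~\ref{Lcomp}. The class
$\cG_{n,k}$ then contributes at most
$$
CM\bigl(|f|_1+O(f,6\cdot2^{-k})\bigr)\le C|f|_1+C2^{-\alpha k}\|f\|.
$$
(If $6\cdot2^{-k}>\ve_0$, we use $O(f,6)\le C|f|_\infty$.) It remains to
sum over those $k\le k_n$ for which $2^{-k}<2\theta^n$.
\end{proof}

\begin{lemma}\label{Lone}
For $f\in V$ we have $[\cL f]\le\theta_1^\alpha[f]+C|f|_\infty$.
\end{lemma}

\begin{proof}
Let $\ve\le\ve_0$. We bound the oscillation of the $i$th term of $\cL f$
on $B(y,\ve)$. If $y\in\partial_\ve D_i$, it is at most
$2\lambda_i^Q|f|_\infty$. For almost every other $y$, either the term
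vanishes a.e.\ on the ball, or $y\in D_i$ and the ball lies in $D_i$
modulo a null set. In the last case (\ref{M3}) and (\ref{M4}) give the
bound
$$
|g_i'(y)|^Q\Bigl(\osc\bigl(f,B(g_iy,\theta_1\ve)\bigr)+C\ve|f|_\infty\Bigr).
$$
We integrate in $y$, substitute $x=g_iy\in P_i$, and sum over $i$. By
4.3 this gives
$O(\cL f,\ve)\le O(f,\theta_1\ve)+C\ve|f|_\infty+C\ve^\alpha|f|_\infty$.
\end{proof}

We also need two standard properties of $V$. First, its closed unit ball
is compact in $L^1$. Indeed, the average of $f$ over $\ve$-balls differs
from $f$ by at most $O(f,\ve)$ in $L^1$, and for fixed $\ve$ these
averages are uniformly bounded and equicontinuous. The ball is closed in
$L^1$ by Fatou's lemma. Second, a nonzero function $f\ge0$ in $V$ has
positive essential infimum on some ball. Otherwise we would have
$\int f\,dm\le O(f,\ve)$ for every $\ve$.

\begin{proof}[Proof of Theorem~\ref{Tgen}]
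(a) Iterating Lemma~\ref{Lone} gives
$$
[\cL^nf]\le\theta_1^{\alpha n}[f]
+C\sum_{j<n}\theta_1^{\alpha(n-1-j)}|\cL^jf|_\infty.
$$
By Lemma~\ref{Lsup},
$\|\cL^nf\|\le C(n+1)\theta_1^{\alpha n}\|f\|+C_n|f|_1$. We fix $n$ for
which the first coefficient is below $1/2$ and iterate, using
$|\cL f|_1\le|f|_1$.

(b) Let $f=1_A/m(A)$. The space $V$ contains the Lipschitz functions
with compact support in $K$, so it is dense in $L^1(K)$. By (a), there
is a constant $C_*$, independent of $A$, such that the $L^1$ distance
from $\cL^nf$ to the compact convex set $\{\|\cdot\|\le C_*\}$ tends to
zero. So the averages $n^{-1}\sum_{j<n}\cL^jf$ have a limit point $h$ in
that set. It is an invariant probability density that vanishes outside
$A$. Hence $m(A)\ge1/C_*$, and $A$ contains a ball modulo a null set.

(c) Since $h\ge c1_B$ for some ball $B\subset K$, the function
$h=\cL^nh$ is bounded away from zero. Let
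$V_0=\{f\in V\colon\int f\,dm=0\}$. If $f\in V_0$ is nonzero, then so
are its positive and negative parts $f^\pm\in V$. For large $n$, both
$\cL^nf^+$ and $\cL^nf^-$ are positive on $K$, so that
$|\cL^nf|_1<|f|_1$.

Now let $f\in V_0$ be arbitrary. The norms $|\cL^nf|_1$ decrease to a
limit $\ell$. By (a), the sequence $\cL^nf$ has an $L^1$ limit point
$\bar f\in V_0$, and $|\cL^n\bar f|_1=\ell$ for all $n\ge0$. By the
previous paragraph, $\bar f=0$. Thus $|\cL^nf|_1\to0$, and by
compactness this holds uniformly on the unit ball of $V_0$. Using (a)
twice, we get for large $n$
$$
\|\cL^{2n}f\|\le C\sigma^n\|\cL^nf\|+C|\cL^nf|_1\le\tfrac12\|f\|
\qquad\forall f\in V_0.
$$
So $\cL^n$ decays exponentially on $V_0$. We apply this to
$f-h\int f\,dm$.
\end{proof}

\section{Proof of Theorem 1}

We apply Theorem~\ref{Tgen} to $F=T$. The inverse branches are
$g_a=\iota a$, with domains $D_a=K\cap g_a^{-1}K$. For $y\in D_a$ we
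have $|ay|\ge1/\rho$, hence
\begin{equation}\label{onestep}
|g_a'(y)|=|ay|^{-2}\le\rho^2,\qquad u_{g_a}(y)=|ay|^{-1}\le1.
\end{equation}
This gives 4.1 and 4.2, and 4.4 is assumed. Next,
$\lambda_a\le C(1+|a0|)^{-2}$. Comparing volumes shows that at most
$CR^Q$ elements $a$ have $|a0|\le R$, for $R\ge1$. Therefore
\begin{equation}\label{digits}
\sum_a\lambda_a^Q<\infty.
\end{equation}
If $y\in\partial_\ve D_a$, then the connected set $B(y,\ve)$ meets
$D_a$, and it also meets $\partial K$ or $g_a^{-1}\partial K$.
Lemma~\ref{Lthin} gives $m(\partial_\ve D_a)\le C\ve^\kappa$ uniformly
in $a$. Thus 4.3 holds with $\alpha=\min\{\kappa,\beta\}$.

It remains to check the hypothesis of part (c). For this we use rational
points.

\begin{lemma}\label{Ldense}
If some map $F\colon K\to K$ with branches in $\Gamma$ satisfies 4.1,
then rational points are dense in $K$.
\end{lemma}

\begin{proof}
Fix two distinct points of $\cZ0$. They are rational, since
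$0=\iota\infty$. For almost every $x\in K$ and every $n$ we have $x=gy$
with $g\in\Gamma$, $y\in K$ and $|g'(y)|\le\theta^n$. The pole of $g$
cannot be close to both of our points, so one of them, $z$, has
$u_g(z)\le C$. Then $|g'(z)|\le C\theta^n$ by (\ref{M3}), and
$d(gz,x)\le C\theta^n$ by (\ref{M2}).
\end{proof}

\begin{lemma}\label{Lterm}
A proper discrete algorithm is terminating.
\end{lemma}

\begin{proof}
We first show that the constants $c_g$, $g\in\Gamma$, are bounded. (This
is a version of Shimizu's lemma.) Multiplying $g$ on both sides by
elements of $\cZ$, we may assume that $g\infty$ and $g^{-1}\infty$ lie
in $\overline K$. Fix a triple $t$ in the shell $2\le|x|\le3$. By
(\ref{M1}) and (\ref{M2}), the points of $gt$ are at distances between
$c_g/4$ and $c_g$ from $g\infty$, and their mutual distances are
comparable to $c_g$.

Let $a\in\cZ$ satisfy $|a0|\le c_g/8-2$. Then $a$ moves $g\infty$ by at
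most $c_g/8$. So the points of $agt$ are at distances between $c_g/8$
and $2c_g$ from $g\infty$, and $g^{-1}agt$ lies in a fixed compact set
of triples. By (\ref{triples}), the number of such $a$ is bounded. As
$\cZ$ is infinite, $c_g$ is bounded.

Now let $p=g^{-1}\infty\in\overline{C_w}$, where $w$ has length $n$. By
(\ref{M1}) and (\ref{M2}), the map $g\gamma_w^{-1}$ has the constant
$c_g|\gamma_w'(p)|\ge c_g\rho^{-2n}$. Hence $n$ is bounded in terms of
$p$.
\end{proof}

The next lemma does not require properness.

\begin{lemma}\label{Lcover}
Suppose that the algorithm is terminating and that rational points are
dense in $K$. Then every ball $B\subset K$ contains a cylinder $C_w$
with $\gamma_wC_w=K$.
\end{lemma}

\begin{proof}
Take a rational point $p\in B$. Let $\cW$ be the tree of words $w$ with
$p\in\overline{C_w}$, including the empty word. If $w\in\cW$ and
$\gamma_wp=0$, then $w$ has no successor in $\cW$. If $\gamma_wp\ne0$,
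then $\iota\gamma_w$ is bounded near $p$, so only finitely many
cylinders $C_{wa}$ come near $p$. The tree has no infinite branch, hence
it is finite. It also follows that, for small $r$, almost every point of
$B(p,r)$ lies in a cylinder $C_w$ with $w\in\cW$ and $\gamma_wp=0$.

Let $S=\bigcup_{w\in\cW}\gamma_w^{-1}\partial K$. The finitely many maps
$\gamma_w$ are bi-Lipschitz near $p$. So by (\ref{thin}), for small $r$
and $0<b<1/2$, the points of $B(p,r/2)$ within $br$ of $S$ have measure
at most $Cb^\kappa r^Q$. Fix a sufficiently small $b$. Then for every
small $r$ there is a ball $B'=B(x',br)\subset B(p,r)\subset B$ that
misses $S$, with $x'\ne p$.

The ball $B'$ meets some $C_w$ with $w\in\cW$ and $\gamma_wp=0$. Since
$B'$ is connected and misses $S$, it lies in $C_w$. The map
$g=\iota\gamma_w$ has pole $p$, and $u=u_g(x')\ge1/r$. By (\ref{M4}),
the set $gB'$ contains a ball of radius
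$$
\frac{c_gu^2br}{1+ubr}\ge\frac{c_g\,b}{(1+b)\,r}.
$$
For small $r$ this exceeds $2$, so $gB'$ contains a whole tile $aK$.
Then $C_{wa}=g^{-1}(aK)\subset B$ is the required cylinder.
\end{proof}

By Lemmas~\ref{Ldense}--\ref{Lcover} and bounded distortion, for every
ball $B\subset K$ some $\cL^n1_B$ is bounded away from zero on $K$. The
last digit $a$ of the cylinder just found has $D_a=K$, so $\cL1_K\ge c$
on $K$. Hence each later iterate of $1_B$ is bounded away from zero as
well, and Theorem~\ref{Tgen}(c) applies.

Put $d\mu=h\,dm$. Since $V$ is dense in $L^1(K)$, we have
$\cL^nf\to h\int f\,dm$ in $L^1$ for every integrable $f$. This gives
the uniqueness of $\mu$ and, by Lin's criterion \cite{Li}, exactness.
Since $\partial K$ is thin, $V$ contains all $\beta$-H\"older functions
on $K$, extended by zero. Also $\|fh\|\le\|f\|\,\|h\|$. Applying part
(c) to $fh$ gives (\ref{corr}), and applying it to $1_K$ gives
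(\ref{GK}). \qed

\medskip\emph{Remark}. For $f\in V$ with $\int f\,d\mu=0$, the series
$\sum_nh^{-1}\cL^n(fh)$ converges uniformly. So Gordin's theorem
\cite{G} yields the central limit theorem, possibly with zero variance,
for all observables in $V$. These include H\"older functions and
indicators of cylinders.

\section{Proof of Theorem 2}\label{secT2}

We first check that the zero set $E$ of a nonzero polynomial of degree
$\ell$ is thin. Left translations and dilations of $X$ are affine maps,
so they preserve degrees. Hence it is enough to prove (\ref{thin}) for
the ball $B(0,1)$, with a constant depending only on $\ell$.

Normalize the polynomial $q$ by $\sup_{B(0,1)}|q|=1$. On bounded sets
the Euclidean distance is at most $Cd$, so $q$ is Lipschitz on $B(0,3)$
with a constant depending only on $\ell$. Thus $|q|\le C\ve$ at the
points of $B(0,1)$ within $\ve$ of $E$. The Remez inequality in several
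variables \cite{BG} gives
$m\{x\in B(0,1)\colon|q(x)|\le s\}\le Cs^{1/\ell}$. This proves
(\ref{thin}) with $\kappa=1/\ell$.

Now consider the Heisenberg algorithm. On the cube we have
$|x|^4\le\frac14+\frac14$, so $\rho=2^{-1/4}$. Consequently every point
of $X$ lies within $2^{-1/4}$ of $\cZ0$, and the Dirichlet domain is
proper too. The boundary of the cube lies in six planes. That of the
Dirichlet domain lies in finitely many algebraic surfaces
$|x|^4=|a^{-1}x|^4$. So both boundaries are thin.

To check discreteness, we follow \cite{LV1} and represent $(z,t)$ by the
projective point $(1:\zeta:v)$, where $\zeta=(1+i)z$ and $v=|z|^2+it$.
The inversion sends this point to $(v:-\zeta:1)$. The translation by a
lattice point with coordinates $\zeta_0,v_0$ sends it to
$(1:\zeta+\zeta_0:v+\bar\zeta_0\zeta+v_0)$. These maps are given by
matrices in the Picard group $U(2,1;\IZ[i])$, so $\Gamma$ is discrete.

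For a shifted Hurwitz algorithm, $\partial K$ consists of four segments
and $\Gamma\subset PGL(2,\IZ[i])$. In all cases Theorem~\ref{T1}
applies. \qed

\section{Proof of Theorem 3}

Following \cite{CZ}, we locate the places where expansion is weak and
define an induced map that skips them. Given digits $a_1,a_2,\dots$, we
write $\gamma_j=\gamma_{a_1\dots a_j}$. At a point of a cylinder the
numbers $|\gamma_j'(x)|$ strictly increase with $j$. So the maps
$\gamma_j$ are \emph{distinct}, both along an orbit and along an
infinite expansion.

For $p\in X$ put $\eta_p(x)=\iota(p^{-1}x)$, so that
$|\eta_px|=1/d(x,p)$. Let $\eta_\infty$ be the identity. If
$\gamma p=p'$, then $\hat\gamma=\eta_{p'}\gamma\eta_p^{-1}$ fixes
$\infty$, so it is a similarity. If $p$ and $p'$ are finite, its ratio
is $1/|\gamma'(p)|$.

We use the standard description of the cusps (parabolic fixed points) of
a lattice: they carry an invariant family of disjoint horoballs
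\cite{GR}. It has two consequences. First, the stabilizer of a cusp $p$,
conjugated by $\eta_p$, is a discrete group of isometries of $X$.
Second, the size $s(p)$ of the horoball at a finite cusp satisfies
$s(\gamma p)=|\gamma'(p)|s(p)$, and for each $s_0>0$ only finitely many
cusps in $\overline K$ have $s(p)\ge s_0$. Note that $\infty$ is a cusp.

We call $p\in\overline K$ \emph{neutral} if it has an infinite expansion
with $|\gamma_jp|=1$ for all $j\ge0$.

\begin{lemma}
The set $N$ of neutral points is finite and consists of cusps.
\end{lemma}

\begin{proof}
Fix a neutral point $p$ and such an expansion. The real algebraic sets
$Z_n=\{x\colon|\gamma_j'(x)|=1\ \forall j\le n\}$ decrease and contain
$p$. They stabilize at some $Z_{n_0}$. Suppose $q\in Z_{n_0}$ and
$q\ne p$. By (\ref{M2}), $d(\gamma_jq,\gamma_jp)=d(q,p)$ for all $j$. So
the isometries $\eta_{\gamma_jp}\gamma_j\eta_p^{-1}$ keep the point
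$\eta_pq$ in a bounded set. Since $\gamma_jp\in\overline K$, the maps
$\gamma_j$ stay in a compact set. This is impossible, because they are
distinct elements of a discrete group.

Thus $Z_{n_0}=\{p\}$, so finitely many digits of the expansion determine
$p$. The digits of neutral expansions range over a finite set. Hence the
pairs consisting of a neutral point and such an expansion form a compact
space. On this space $p$ is locally constant, so $N$ is finite.

All the points $\gamma_jp$ are neutral, so infinitely many of them
coincide. Therefore the elements of $\Gamma$ that fix $p$ and have
$|\gamma'(p)|=1$ form an infinite group. By Selberg's lemma, applied to
the lattice, it contains an element of infinite order. That element is
neither elliptic nor loxodromic, so $p$ is a cusp.
\end{proof}

Let $\Pi$ be the finite set of cusps in $\overline K$ with
$s(p)\ge\min_Ns$; we take $\Pi=\emptyset$ if $N=\emptyset$. Choose
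$\delta<1$ so small that the balls $B(p,\delta)$, $p\in\Pi$, are
disjoint and leave uncovered a part $K_0\subset K$ of positive measure.
We also require that, for $p\in\Pi\setminus\{0\}$, the ball
$B(p,\delta)$ meets $C_a$ only if $p\in\overline{C_a}$. In that case
$a^{-1}\iota p\in\Pi$, because the size of the horoball does not
decrease.

Let $\delta_1<\delta$, to be chosen shortly. We define $F=T^\tau$ as
follows.

\emph{Points near $N$}. Let $d(x,p)<\delta_1$ with $p\in N$. Using the
digits of $x$, put $x_j=\gamma_jx$ and $p_j=\gamma_jp$. Let $\tau(x)$ be
the first $j$ for which $p_j=\infty$ or $d(x_j,p_j)\ge\delta$. Then
$p_j\in\Pi\cup\{\infty\}$ for $j\le\tau$. The similarities
$\hat\gamma_j=\eta_{p_j}\gamma_j\eta_p^{-1}$ therefore lie in finitely
many cosets of discrete groups of isometries. In particular, their
ratios take finitely many values.

Suppose $d(x,p)\ge1/R$. By (\ref{M2}) the distances $d(x_j,p_j)$
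increase with $j$. Hence $|\hat\gamma_j\eta_px|=|\eta_{p_j}x_j|\le R$
for $j\le\tau$, and so $|\hat\gamma_j0|\le CR$. A discrete group of
isometries of $X$ has at most $CR^Q$ elements that move $0$ by at most
$CR$. We conclude that
\begin{equation}\label{count}
\#\{\gamma_j\colon\ j\le\tau(x),\ 1/R\le d(x,N)<\delta_1\}\le CR^Q.
\end{equation}
Since the $\gamma_j$ are distinct, $\tau(x)$ is finite.

At the exit point, $|\eta_{p_\tau}'(x_\tau)|\le\delta^{-2}$. So the
chain rule gives
\begin{equation}\label{exit}
|F'(x)|\ge c\,d(x,p)^{-2},
\end{equation}
with $c$ independent of $\delta_1$. We fix $\delta_1$ so that
$|F'|\ge2$ near $N$.

For $j<\tau$, the map $\gamma_j\gamma_\tau^{-1}$ is the composition of
$\eta_{p_\tau}$, a similarity of bounded ratio, and $\eta_{p_j}^{-1}$.
The nonlinearity of the first map at $x_\tau$ is at most $1/\delta$.
That of the last map at $\eta_{p_j}x_j$ equals $d(x_j,p_j)<1$. So
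Lemma~\ref{Lsub} gives a constant $U_0$ such that
\begin{equation}\label{nonlin}
u_{\gamma_j\gamma_\tau^{-1}}(Fx)\le U_0,\qquad 0\le j\le\tau.
\end{equation}
We group the points near $N$ into sets $P_i$ according to the pair
$(p,\gamma_\tau)$.

\emph{Points away from $N$}. There is $L$ such that
$|(T^L)'(x)|\ge1+1/L$ whenever $d(x,N)\ge\delta_1$. Otherwise a sequence
of counterexamples, with $L\to\infty$, would accumulate at a neutral
point at distance at least $\delta_1$ from $N$. For these points we put
$\tau=L$ and group them according to their first $L$ digits. The bounds
(\ref{onestep}) and (\ref{digits}) remain true for $\rho=1$. So
(\ref{nonlin}) holds here too if $U_0\ge L$, and the sum of
$\lambda_i^Q$ over these pieces is finite.

We have verified 4.1, 4.2 and 4.4 for $F$, and we turn to 4.3. Let $E$
be the union of $\partial K$ and the spheres of radii $\delta$ and
$\delta_1$ about the points of $\Pi$. This set is thin. Let
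$\ve\le1/(8U_0)$ and $y\in\partial_\ve D_i$. Pick $x\in P_i$ with
$Fx\in B(y,\ve)$. Then one of the connected sets
$\gamma_j\gamma_\tau^{-1}B(y,\ve)$, $0\le j\le\tau$, meets $E$. For
otherwise all points of $\gamma_\tau^{-1}B(y,\ve)$ would have the same
$\tau$ and the same first $\tau$ digits as $x$, and would belong to
$P_i$. By (\ref{nonlin}) and Lemma~\ref{Lthin}, each possible map
$\gamma_j\gamma_\tau^{-1}$ accounts for a set of $y$ of measure at most
$C\ve^\kappa$.

For a piece away from $N$ there are $L+1$ such maps. For a piece near
$N$, put $R_i=\sup_{P_i}1/d(x,N)$. By (\ref{exit}) and bounded
distortion, $R_i$ is finite and $\lambda_i\le CR_i^{-2}$. By
(\ref{count}),
$$
m(\partial_\ve D_i)\le C\min\{1,R_i^Q\ve^\kappa\}\le CR_i^{Q/2}\ve^{\kappa/2}.
$$
Also by (\ref{count}), at most $CR^Q$ pieces have $R_i\le R$. Hence
$\sum_iR_i^{-3Q/2}<\infty$, and 4.3 holds with $\alpha=\kappa/2$.

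Now let $m(A)>0$ and $TA\subset A$. Then $FA\subset A$. By
Theorem~\ref{Tgen}(b) we have $m(A)\ge c$, so there are finitely many
ergodic components. Moreover, $A$ contains a ball modulo a null set. If
the algorithm is terminating, Lemmas~\ref{Ldense} and \ref{Lcover} show
that $A=K$ modulo a null set.

In the terminating case, take any $W\subset K$ of positive measure. The
points that never visit $W$ form a forward invariant set disjoint from
$W$, so this set is null. Thus $T$ is conservative and ergodic.

Lastly, let $\mu_F$ be the $F$-invariant probability measure given by
Theorem~\ref{Tgen}(b). The measure
$\mu=\sum_{n\ge0}T^n_*(\mu_F|_{\{\tau>n\}})$ is $T$-invariant and
absolutely continuous. The set where its density is positive is forward
invariant, so $\mu$ is equivalent to $m$. A point near $N$ does not
visit $K_0$ before time $\tau$, hence $\mu(K_0)\le L$. The sets
$T^{-n}K_0$ have the same $\mu$-measure and cover almost all of $K$, so
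$\mu$ is $\sigma$-finite. \qed

\section{Other examples and open questions}

Termination is often easy to check. In the setting of Theorem~\ref{T3},
it holds if no rational point of $\overline K$ lies on the unit sphere.
Indeed, the horoball sizes then increase strictly along any expansion of
a rational point, and only finitely many larger sizes are available.

For example, take J.~Hurwitz's lattice $\cZ=(1+i)\IZ[i]$ with
$\iota z=1/z$. It admits no proper domain, because its covering radius
is one. Reduction modulo $1+i$ shows that $\pm1$ and $\pm i$ do not lie
in $\Gamma\infty$. So every polygonal fundamental domain that touches
the unit circle only at these points gives an ergodic algorithm.

Some questions are beyond our method in its present form. Termination is
not necessary for ergodicity. The backward continued fraction, with
$K=(0,1)$ and $\iota x=-1/x$, is ergodic, although the rational point
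$1$ is neutral. We do not know whether a nonterminating algorithm in
Theorem~\ref{T3} can have more than one ergodic component.

When neutral points exist and the invariant measure is finite, the
analogy with \cite{CZ} suggests polynomial mixing rates. We have not
proved this. It would require sharper bounds on $\tau$ than the one
given by (\ref{count}).

Finally, Lemma~\ref{Lcomp} depends on both discreteness and
conformality. It says nothing about nondiscrete groups, or about
projective algorithms such as the nearest integer Jacobi--Perron
algorithm. For those, the expansion estimate has to be verified in some
other way.

\end{document}
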